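\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\one}{\mathbf{1}}

\title{Can antidirected trees just be grown leaf by leaf?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e conjectured that more than $(k-1)n$ arcs force every antidirected tree with $k$ arcs in an $n$-vertex digraph. Santos, Stein and Williams proved a dense, approximate version for trees of bounded degree, and the full statement has been obtained by adapting the recent proof of the Erd\H{o}s--S\'os conjecture. We give a simpler proof of the full statement. It consists of one recurrence, used twice. The recurrence comes from cutting a list of vertices at the first neighbour of a given vertex.
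\end{abstract}

\section{Introduction}

Erd\H{o}s and S\'os~\cite{Erdos} conjectured that a graph of average degree greater than $k-1$ contains all trees with $k$ edges. After six decades of partial results, this was proved in 2026 by GPT-6 Astra (see~\cite[Appendix~B.4]{AB} and~\cite{Wood}).

In digraphs, a linear number of arcs can only force a tree that is \emph{antidirected}, meaning that each of its vertices is a source or a sink. Indeed, one can orient all edges of $K_{t,t}$ towards the same side without creating a directed path of length two. Burr~\cite{Burr} showed that $4kn$ arcs on $n$ vertices do force all antidirected trees with $k$ arcs, and the following sharp bound was later proposed.

\begin{conjecture}[Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT}]\label{conj}
If $T$ is an antidirected tree with $k\geq1$ arcs, then an $n$-vertex digraph with no copy of $T$ has at most $(k-1)n$ arcs.
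\end{conjecture}

Disjoint unions of complete digraphs on $k$ vertices attain the bound, and the case of symmetric digraphs is the Erd\H{o}s--S\'os conjecture. Stein and Z\'arate-Guer\'en~\cite{SZ} obtained an approximate version for balanced trees of small degree in dense oriented graphs, and Stein and Trujillo-Negrete~\cite{ST} settled the case of caterpillars. Santos, Stein and Williams combined the latter result with the diregularity lemma to prove their main theorem.

\begin{theorem}[{\cite[Theorem~1.2]{SSW}}]\label{thm:dense}
Given $\alpha>0$ and $\Delta\in\mathbb N$, there is $k_0$ with the following property. If $n\geq k>k_0$ and $k\geq\alpha n$, then each antidirected tree with $k$ arcs and maximum degree at most $\Delta$ embeds in each $n$-vertex digraph with at least $(1+\alpha)kn$ arcs.
\end{theorem}

Conjecture~\ref{conj} itself was then proved by adapting the argument of GPT-6 Astra; see~\cite[Section~6]{SSW}, \cite{RS}, and~\cite{Fred}, which also gives further references. The purpose of this paper is to give a simpler proof, which relies on no earlier result.

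\begin{theorem}\label{thm:main}
Let $T$ be an antidirected tree with $k\geq 1$ arcs, and let $D$ be a digraph on $n$ vertices with $e(D)>(k-1)n$. Then $T$ embeds in $D$.
\end{theorem}

Since $(1+\alpha)kn>(k-1)n$, Theorem~\ref{thm:dense} follows, with no need for the conditions on $k$ or on the maximum degree. So does its companion for trees with small layers~\cite[Theorem~1.3]{SSW}. The whole proof of Theorem~\ref{thm:main} is Lemma~\ref{lem:cut} together with Section~\ref{sec:proof}.

\subsection{Discussion of earlier proofs}

The idea of counting orderings of the host vertices, with a loss of at most $n!$ for each edge of the tree, is due to GPT-6 Astra. That proof is an induction on rooted trees with two operations: moving the root across an edge, and gluing two trees at their roots. Each operation needs its own rearrangement of orderings. For gluing, one locates a shortest segment containing one of the two trees, moves it, and checks that the move can be undone. Riordan and Scott~\cite{RS} and Frederickson~\cite{Fred} simplified these rearrangements, while keeping both operations.

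Closest to our proof is that of Kuang, Mubayi and Wang~\cite{KMW}, who work with graphs and hypergraphs and also obtain a sharp bound on the number of copies of the tree. They embed the tree greedily along an ordering. To show that each step fails at most $n!$ times, they reroot the partial tree, permute the blocks of skipped vertices to fit the new root, and show how to decode the resulting ordering~\cite[Claim~2]{KMW}. Our lists correspond to their blocks. We also rely on the fact behind their rerooting: a vertex $w$ of the tree accounts for $\deg(w)-1$ blocks, whichever edge one starts from.

What is new here is to count embeddings together with their lists directly, without assembling them into an ordering. This count does not refer to a root or to an order of embedding, and it satisfies a recurrence which both identifies the loss at each step and bounds it by $n!$. As a result there is no gluing, no rerooting map and no decoding. The only operation on trees is adding a leaf, and the only bijection to check is cutting a list in two.

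\medskip
\noindent\textbf{Statement of AI use:} The proof and the text of this paper were produced by an AI model.

\section{Preliminaries}

\subsection{Notation}

Digraphs have no loops or parallel arcs, but may have pairs of opposite arcs. An \emph{embedding} is an injective map on vertices that preserves arcs and their directions. From now on, $D$ is a digraph on $n$ vertices and $T$ is an antidirected tree with $k\geq1$ arcs. For $u\in V(T)$ and $x\in V(D)$, let
\[
N_u(x)=\begin{cases}N_D^+(x)&\text{if $u$ is a source of $T$,}\\ N_D^-(x)&\text{if $u$ is a sink of $T$.}\end{cases}
\]
If $S$ is a subtree of $T$ and $v\in V(T)\setminus V(S)$ is adjacent to $u\in V(S)$, we say that the subtree $S+v$ arises by \emph{adding a leaf at $u$}. The extensions of an embedding $\varphi$ of $S$ to $S+v$ are obtained precisely by sending $v$ to an unused vertex of $N_u(\varphi(u))$. This is our only use of the fact that $T$ is antidirected.

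We write $\one_u$ for the function on $V(T)$ that is $1$ at $u$ and $0$ elsewhere. A \emph{list} is a sequence of distinct vertices of $D$, possibly empty.

\subsection{Short sketch}

We keep the unused vertices of $D$ in lists. To add a leaf at $u$, we read one list until we meet a suitable neighbour of the image of $u$, and put aside the vertices we passed over as a new list. Starting from one arc and two lists, one to read and one spare, we have $e(D)(n-1)!$ configurations. A configuration that gets stuck at $u$ looks exactly like one grown from the single vertex $u$ and a single list, and there are only $n!$ ways to start from there. So each of the $k-1$ steps loses at most $n!$ configurations, and some configuration survives.

\subsection{Cutting a list}

Let $S$ be a subtree of $T$, let $m\colon V(T)\to\{0,1,2,\dots\}$ vanish outside $V(S)$, and let $j\geq0$. Define $F_j(S,m)$ to be the number of ways to choose an embedding $\varphi$ of $S$ in $D$ and to distribute all the unused vertices of $D$, each exactly once, into the following lists:
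\begin{itemize}
\item $j$ numbered \emph{free lists}, on which there is no restriction, and
\item for each $w\in V(S)$, exactly $m(w)$ numbered \emph{$w$-lists}, which contain no vertex of $N_w(\varphi(w))$.
\end{itemize}

\begin{lemma}\label{lem:cut}
If $S+v$ arises from $S$ by adding a leaf at $u$, and $j\geq1$, then
\[
F_j(S,m)=F_{j-1}(S,\,m+\one_u)+F_j(S+v,\,m+\one_u).
\]
\end{lemma}

\begin{proof}
Take a configuration counted by $F_j(S,m)$, and let $L$ be its last free list. If $L$ has no vertex in $N_u(\varphi(u))$, declare it to be a new last $u$-list. This gives each configuration counted by $F_{j-1}(S,m+\one_u)$ exactly once.

Otherwise write $L=(L',y,L'')$, where $y$ is the first vertex of $L$ in $N_u(\varphi(u))$. Set $\varphi(v)=y$, make $L'$ a new last $u$-list, and keep $L''$ as the last free list. This gives each configuration counted by $F_j(S+v,m+\one_u)$ exactly once, the inverse being concatenation.
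\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textbf{Step 0 (Setting up).} For a subtree $S$ of $T$, let $m_S(w)=\deg_S(w)-1$ for $w\in V(S)$, and let $m_S(w)=0$ otherwise. If $S+v$ arises by adding a leaf at $u$, then
\begin{equation}\label{eq:m}
m_{S+v}=m_S+\one_u.
\end{equation}

\medskip
\noindent\textbf{Step 1 (One free list).} For every subtree $S$ and every $r\in V(S)$, we have
\begin{equation}\label{eq:one}
F_1(S,\,m_S+\one_r)\leq n!.
\end{equation}
Indeed, if $S$ is the single vertex $r$, then $m_S+\one_r=0$, and the left side is $n\cdot(n-1)!$. Every other subtree containing $r$ is obtained from this one by adding leaves. By~\eqref{eq:m} and Lemma~\ref{lem:cut} with $j=1$, adding a leaf does not increase the left side.

\medskip
\noindent\textbf{Step 2 (Two free lists).} Choose subtrees $S_1\subset\dots\subset S_k=T$ such that $S_1$ is an arc and $S_{i+1}$ arises from $S_i$ by adding a leaf at a vertex $u_i$. Put $a_i=F_2(S_i,m_{S_i})$. We have $m_{S_1}=0$, and there are $(n-1)!$ ways to distribute $n-2$ vertices into two lists, so $a_1=e(D)(n-1)!$. By~\eqref{eq:m}, Lemma~\ref{lem:cut} with $j=2$, and~\eqref{eq:one},
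\begin{equation}\label{eq:two}
a_i-a_{i+1}=F_1(S_i,\,m_{S_i}+\one_{u_i})\leq n!\qquad\text{for }1\leq i<k.
\end{equation}
Hence $a_k\geq e(D)(n-1)!-(k-1)n!>0$. Any configuration counted by $a_k$ includes an embedding of $T$ in $D$.\qed

\section{Applications}

The consequences of Theorem~\ref{thm:main} for Burr's conjecture and for directed Ramsey numbers can be found in~\cite[Section~6]{SSW}. As Lemma~\ref{lem:cut} is an identity, our proof also gives a short route to the extremal digraphs, which were determined by Riordan and Scott. For a star, they are clearly the digraphs in which all out-degrees (if the centre is a source) or all in-degrees (if it is a sink) equal $k-1$.

\begin{proposition}[Riordan and Scott~\cite{RS}]
If $T$ is not a star, $e(D)=(k-1)n$, and $T$ does not embed in $D$, then $D$ is a disjoint union of complete digraphs on $k$ vertices.
\end{proposition}

\begin{proof}
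Let $\ell$ be a leaf of $T$, let $r$ be its neighbour, and put $S=T-\ell$. Reversing all arcs if necessary, we may assume that $r$ is a source. Since $T$ is not a star, $k\geq 3$ and $S$ contains a path $ruw$. Run Step~2 with $S_{k-1}=S$. As $a_1=(k-1)n!$ and $a_k=0$, equality holds throughout~\eqref{eq:two}, and so $F_1(S,m_S+\one_r)=n!$. Now grow $S$ from $r$ as in Step~1, adding $u$ first and $w$ second. The count begins and ends at $n!$, so the term $F_0$ in Lemma~\ref{lem:cut} is zero each time. In other words, for any image $x$ of $r$ and any order of the free list, all $k-1$ successive cuts succeed.

Order the free list so that $N^+(x)$ comes last. The first cut passes over all other vertices, so $S-r$ is embedded in $N^+(x)$. Thus every out-degree is at least $k-1$, and hence exactly $k-1$. It follows that no vertex of $N^+(x)$ is passed over, so $u$ and $w$ go to its first two vertices. The order of $N^+(x)$ was arbitrary, so $N^+(x)$ induces a complete digraph, for every $x$.

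Each $y\in N^+(x)$ therefore has exactly one out-neighbour $y'$ outside $N^+(x)$. If $z\in N^+(x)\setminus\{y\}$, then $z$ and $y'$ both lie in $N^+(y)$, so they are joined in both directions, and $z'=y'$. As $|N^+(x)|\geq2$, we obtain a single vertex $x'\notin N^+(x)$ that is joined in both directions to all of $N^+(x)$. If $x'\neq x$, we can embed $T$ by sending $r$ to $x$, $w$ to $x'$, and the other $k-1$ vertices onto $N^+(x)$. So $x'=x$, and $\{x\}\cup N^+(x)$ induces a complete digraph on $k$ vertices. Since all out-degrees are $k-1$, no arc leaves such a set, and these sets are the components of $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} T.~Adamczewski and T.~F.~Bloom. FrontierMath Erd\H{o}s. arXiv:2609.25050, 2026.

\bibitem{AHLRT} L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomass\'e. Oriented trees in digraphs. \emph{Discrete Math.}, 313:967--974, 2013.

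\bibitem{Burr} S.~A.~Burr. Antidirected subtrees of directed graphs. \emph{Canad. Math. Bull.}, 25:119--120, 1982.

\bibitem{Erdos} P.~Erd\H{o}s. Extremal problems in graph theory. In \emph{Theory of Graphs and its Applications (Proc. Sympos. Smolenice, 1963)}, pages 29--36, 1964.

\bibitem{Fred} B.~Frederickson. Erd\H{o}s--S\'os via random cyclic orderings. arXiv:2609.21159, 2026.

\bibitem{KMW} P.~Kuang, D.~Mubayi and Y.~Wang. Counting labelled copies of tight trees. arXiv:2612.35997, 2026.

\bibitem{RS} O.~Riordan and A.~Scott. A short proof of the Erd\H{o}s--S\'os Conjecture. arXiv:2609.15893, 2026.

\bibitem{SSW} G.~Santos, M.~Stein and E.~Williams. Are trees really just butterflies in disguise? arXiv:2609.09142, 2026.

\bibitem{ST} M.~Stein and A.~Trujillo-Negrete. Antidirected trees in dense digraphs. \emph{SIAM J. Discrete Math.}, 2025.

\bibitem{SZ} M.~Stein and C.~Z\'arate-Guer\'en. Antidirected subgraphs of oriented graphs. \emph{Combin. Probab. Comput.}, 2024.

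\bibitem{Wood} D.~R.~Wood. The Erd\H{o}s--S\'os Theorem. arXiv:2609.17877, 2026.

\end{thebibliography}

\end{document}
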